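\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{Sequence Reconstruction from Random Deletions:\\ The Optimal Exponent for Words with Few Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary word of length $n$ with at most $r$ runs is sent repeatedly over a channel that deletes each bit with a fixed probability $q\in(0,1)$. Let $T(n,r)$ be the number of outputs needed to reconstruct it. Earlier bounds were polynomial in $n$ only for $r=O(\log n)$, or under a separation assumption on the word. We show that $T(n,r)\le n\exp(O((\log m)^3(\log\log m)^6))$, where $m=r\log n$. Consequently $T(n,r)=n^{1+o(1)}$ whenever $2\le r\le\exp((\log n)^{1/3-\epsilon})$. The factor $n$ is necessary, and so is a superpolynomial dependence on $r$. The proof applies more generally to every word whose long substrings contain runs longer than the square root of their length by a fixed power.
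\end{abstract}

\section{Introduction}

Levenshtein \cite{Lev} asked how many noisy copies of a word are needed to recover it. He studied both a combinatorial model, in which the copies are only promised to be distinct, and a probabilistic model, in which they are independent.

For deletions, the combinatorial model is well understood. After the work of Levenshtein and of Gabrys and Yaakobi \cite{GY}, Pham, Goyal and Kiah \cite{PGK} showed that an $(\ell-1)$-deletion-correcting code needs, in the worst case, about $\binom{2\ell}{\ell}n^{t-\ell}/(t-\ell)!$ distinct outputs of a $t$-deletion channel. This number is useful only for small $t$. When a constant fraction of the bits is lost, one turns to the probabilistic model, known as \emph{trace reconstruction} \cite{BKKM}.

For unrestricted words, Burudgunte, Valiant and Wang \cite{BVW} recently proved that quasipolynomially many traces suffice. The exponent was made explicit in \cite{OAIup}, and \cite{OAIlow} showed that $n^{\Omega(\log\log n)}$ traces are necessary. Polynomially many traces can therefore suffice only for restricted families. The basic families are words with few ones and, more generally, words with few runs. For these the following was known.
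\begin{itemize}
\item With probability at least $(1-q)^r$, no run of a word with $r$ runs disappears. This gives a polynomial bound for $r=O(\log n)$.
\item Krishnamurthy, Mazumdar, McGregor and Pal \cite{KMMP} showed that $\exp(O(k^{1/3}\log^{2/3}n))$ traces suffice for words with $k$ ones. This is polynomial for $k=O(\log n)$. They also gave polynomial bounds when the ones are well separated.
\item Aamand, Liu and Narayanan \cite{ALN} showed that $O(n\log n)$ traces suffice when consecutive ones are separated by polylogarithmically many zeros and $q$ is a sufficiently small constant.
\end{itemize}

In this work we prove that $n^{1+o(1)}$ traces suffice for up to $\exp((\log n)^{1/3-\epsilon})$ runs. We make no separation assumption, and $q$ may be any constant below one. The exponent $1$ is optimal.

We briefly describe the method. One trace is split into five \emph{independent} traces whose interleaving is known. The first of them locates the first difference between two candidate words, through a nested sequence of $O(\log\log n)$ windows. The other four compare the candidates inside the last window, whose length is polynomial in $r$ and $\log n$.

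The division into an alignment step and a local step goes back to work on random words \cite{PZ,HPPZ}. Passing between scales by roughly squaring them, and using triple products to identify a signal up to a shift, are ideas used in \cite{BVW}. The generating-function treatment of a random shift follows \cite{DOS,NP}. The local comparison ends with one application of a theorem of \cite{OAIup}, at the length of the last window.

\section{Preliminaries}

Fix $q\in(0,1)$. A \emph{trace} of $x\in\{0,1\}^n$ is obtained by deleting each bit independently with probability $q$. Let $T(n,r)$ be the least number of independent traces from which every word of length $n$ with at most $r$ runs can be recovered with probability at least $2/3$. Logarithms are natural, and
\[
B(m)\triangleq(\log m)^3(\log\log m)^6 .
\]

For distributions $P$ and $Q$, the Hellinger distance is $H(P,Q)=(\sum_w(\sqrt{P(w)}-\sqrt{Q(w)})^2)^{1/2}$. It does not increase when the same random map is applied to both. By the Cauchy--Schwarz inequality, every complex-valued $S$ satisfies
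\begin{equation}\label{eq:hell}
|\E_PS-\E_QS|\le H(P,Q)\left(2\E_P|S|^2+2\E_Q|S|^2\right)^{1/2}.
\end{equation}
We write $H(x,y)$ for the distance between the trace laws of $x$ and $y$.

We need two earlier results. The first is the theorem ``Separation from a wrong prefix'' of \cite[Section 2]{OAIup}, applied to the moment functional that evaluates at $v$.

\begin{theorem}[\cite{OAIup}]\label{thm:known}
Fix a retention probability $p\in(0,1)$. There is a constant $C_0$ with the following property. For $m\ge16$ and distinct $u,v\in\{0,1\}^m$, there is a nonempty set $I$ of indices such that the event ``the trace has a $1$ at every index in $I$'' has probabilities under $u$ and $v$ that differ by at least $\exp(-C_0B(m))$.
\end{theorem}

This event is unaffected if the trailing zeros of the trace are removed.

\begin{theorem}[\cite{OAIlow}]\label{thm:knownlow}
For fixed $q$, reconstructing an arbitrary word of length $m$ requires $m^{\Omega(\log\log m)}$ traces.
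\end{theorem}

\subsection{Our Contributions}

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $q\in(0,1)$. There is a constant $C$ such that, for all sufficiently large $n$ and all $r\ge2$,
\[
T(n,r)\le n\exp\bigl(C\,B(r\log n)\bigr).
\]
Moreover, for every fixed $\epsilon>0$,
\[
T(n,r)=n^{1+o(1)}\quad\text{if }\ 2\le r\le\exp\bigl((\log n)^{1/3-\epsilon}\bigr).
\]
\end{theorem}

A word with $k$ ones has at most $2k+1$ runs, so the same upper bound holds for sparse words. The theorem follows from a statement about a larger family.

\begin{definition}
Let $L\ge1$ and $0<\eta\le1/4$. A word is \emph{$(L,\eta)$-gapped} if each of its substrings of length $\ell\ge L$ contains at least $\ell^{1/2+\eta}$ consecutive equal symbols.
\end{definition}

A word with at most $r$ runs is $(r^4,1/4)$-gapped. In general a gapped word may have far more runs than that, and it may contain arbitrary stretches of length less than $L$.

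\begin{theorem}[Upper Bound]\label{thm:upper}
Fix $q\in(0,1)$ and $\eta\in(0,1/4]$. There is a constant $C$ such that the following holds for all sufficiently large $n$ and all $L\ge1$. If $x\in\{0,1\}^n$ is $(L,\eta)$-gapped and $y\in\{0,1\}^n$ is any other word, then
\[
H(x,y)^2\ge\frac1n\exp\bigl(-C\,B(L\log n)\bigr).
\]
\end{theorem}

Nothing is assumed about $y$. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} shows that neither factor in Theorem~\ref{thm:main} can be dropped.

\begin{proposition}[Lower Bound]\label{prop:lower}
For $2\le r\le n$ we have $T(n,r)=\Omega(n)$. As $r\to\infty$, we also have $T(n,r)\ge r^{\Omega(\log\log r)}$.
\end{proposition}

In Section~\ref{sec:recon} we deduce Theorem~\ref{thm:main}. We also treat a decoder that is given no promise about the word, and the channel that deletes exactly $t$ bits.

\begin{remark}
These results do not settle trace reconstruction for unrestricted words. For $r=n$ they return the quasipolynomial bound of \cite{OAIup}. They concern the number of traces, and we make no claim about running time.
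\end{remark}

\section{Upper Bound}\label{sec:upper}

Throughout this section $n$ is large, implied constants depend only on $q$ and $\eta$, and
\[
\Lambda\triangleq(\log n)^4 .
\]
Replace $x$ and $y$ by $0^n1x0^n$ and $0^n1y0^n$, keeping their names. A trace of a padded word can be generated from a trace of the original word. It therefore suffices to bound the distance $H$ between the trace laws of the padded words. The letter $z$ stands for either $x$ or $y$.

A \emph{position} is an index of the input word. A \emph{boundary} of $z$ is a position $i$ with $z_i\ne z_{i+1}$. Both words have boundaries, and all of them lie in $[n,2n+1]$.

\subsection{Splitting a Trace into Layers}

Define $p$ by $(1-p)^5=q$. Put each position into each of five \emph{layers}, independently with probability $p$. The positions that lie in at least one layer form a trace with deletion probability $q$. Label each symbol of this trace with the set of layers containing it.

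The labels are independent and identically distributed nonempty sets, independent of the trace. So the receiver can generate them, and they do not change $H$. We call the layers the \emph{anchor layer}, the \emph{ruler layer}, and \emph{test layers} $1$, $2$ and $3$. The \emph{rank} of an anchor symbol is its index within the anchor layer. The receiver sees ranks and the order of all surviving symbols, but not positions.

Let $\cG$ be the event that every interval $I$ of positions meets every layer in $p|I|$ positions, up to an error of $\sqrt{|I|\Lambda}$. By Hoeffding's inequality and a union bound,
\[
\PP(\cG)\ge1-e^{-\Lambda}.
\]
A \emph{scale} is a real number $D\in[\Lambda^{12},2n]$. Its \emph{tolerance} is
\[
t(D)\triangleq3\sqrt{D\Lambda}/p .
\]

\begin{lemma}\label{lem:reg}
Let $D$ be a scale and let $t=t(D)$. On $\cG$, the following hold.
\begin{enumerate}[(i)]
\item Any $\lfloor t\rfloor$ consecutive positions meet every layer.
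\item If two anchor symbols are at distance at most $3D$, their rank difference divided by $p$ is within $t$ of their distance.
\item Suppose an anchor symbol has position $u$, that $|\lambda|\le2D$, and that $[u+\lambda-t,u+\lambda+t]$ lies inside the word. Then the anchor symbol whose rank is larger by $\lfloor p\lambda\rfloor$ exists and is within $t$ of $u+\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\lfloor t\rfloor>\Lambda/p^2$. Part (ii) holds because $\sqrt{3D\Lambda}\le pt$.

For (iii), count anchor symbols between $u$ and $u+\lambda\pm t$, with a negative sign to the left of $u$. The counts equal $p\lambda\pm pt$ up to an error of $\sqrt{3D\Lambda}+O(1)$. Since $pt=3\sqrt{D\Lambda}$, they lie strictly on opposite sides of $\lfloor p\lambda\rfloor$.
\end{proof}

Several quantities below are guaranteed to exist only on $\cG$. Whenever one does not exist, the receiver gives it a fixed default value.

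\subsection{Locating the First Difference}

\begin{definition}\label{def:frame}
A \emph{frame of scale $D$ and depth $j$} consists of the following.
\begin{itemize}
\item An event $\cA$ and two anchor symbols, called the \emph{cuts}. Both the event and the ranks of the cuts are determined by the word seen in the anchor layer.
\item For each $z\in\{x,y\}$, a nonempty set $C_z$ of consecutive boundaries of $z$, of diameter at most $D$. We call it the \emph{core}.
\end{itemize}
We require three properties.
\begin{enumerate}[(F1)]
\item $C_x\ne C_y$, and the boundaries of $x$ to the left of $C_x$ are the same as the boundaries of $y$ to the left of $C_y$.
\item Every other boundary of $z$ is at distance at least $200\,t(D)$ from $C_z$. When the input is $z$ and $\cA\cap\cG$ occurs, the boundaries between the cuts are exactly those in $C_z$, and both cuts are at distance at least $200\,t(D)$ from $C_z$.
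\item For each $z$ there is a set of at most $4j$ positions such that, on input $z$, the event $\cA$ occurs whenever $\cG$ occurs and these positions lie in the anchor layer.
\end{enumerate}
\end{definition}

There is a frame of scale $2n$ and depth $0$. Take $\cA$ to be the sure event, take the first and last anchor symbols as cuts, and let $C_z$ contain all boundaries of $z$. We now shrink frames until the scale is at most
\[
D_*\triangleq(L\Lambda)^{4/\eta}.
\]

\begin{lemma}[Descent Step]\label{lem:descent}
Suppose there is a frame of scale $D>D_*$ and depth $j$. Then one of the following holds.
\begin{enumerate}[(a)]
\item Some event of the labelled trace has probability at least $p^{4j+6}-e^{-\Lambda}$ under one of $x,y$, and at most $e^{-\Lambda}$ under the other.
\item There is a frame of scale $D^{1-\eta}$ and depth $j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t(D)$, $m_z=\min C_z$ and $d_z=\max C_z-m_z$. Let $C_z'=C_z-m_z$.

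A \emph{site} is an anchor symbol whose successor in the anchor layer has the opposite value, with both symbols lying between the cuts. On $\cA\cap\cG$, a site at position $u$ has an element of $C_z$ in $[u,u+t]$. Conversely, $i\in C_z$ is a site if $i$ and $i+1$ both lie in the anchor layer.

Let $W$ be the rank difference of the last and first sites, divided by $p$. Put $W=-\infty$ if there is no site. By Lemma~\ref{lem:reg}, on $\cA\cap\cG$ we have
\[
W\le d_z+2t .
\]
If in addition the anchor layer contains the at most four positions adjacent to the two extreme boundaries of $C_z$, then $W\ge d_z-t$.

\vspace{1mm}
\noindent(I) Suppose $|d_x-d_y|>3t$. Then (a) holds for the event $\cA\cap\{W\ge\max(d_x,d_y)-t\}$.

\vspace{1mm}
From now on assume $|d_x-d_y|\le3t$, and put
\[
\cA'=\cA\cap\{W\ge\min(d_x,d_y)-t\}.
\]
This event satisfies (F3) with depth $j+1$.

On $\cA'\cap\cG$, the first and last sites are at distance at least $d_z-5t$. All sites lie in $[m_z-t,\,m_z+d_z]$. Hence the first site is within $5t$ of $m_z$.

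Define the \emph{probe at $\lambda$} to be the anchor symbol whose rank exceeds that of the first site by $\lfloor p\lambda\rfloor$. By Lemma~\ref{lem:reg}(iii), on $\cA'\cap\cG$,
\begin{equation}\label{eq:probe}
\text{the probe at $\lambda$ is within $6t$ of $m_z+\lambda$}
\end{equation}
for all $\lambda\in[-60t,\,d_z+60t]$.

\vspace{1mm}
\noindent(II) Suppose that some point $\lambda$ of one of the sets $C_x',C_y'$ is at distance more than $20t$ from the other set. Consider the event that $\cA'$ occurs and there is a site between the probes at $\lambda-10t$ and $\lambda+10t$.

For the word whose set contains $\lambda$, this event is forced by $\cG$ together with at most $4j+6$ prescribed anchor positions. For the other word $z$, its occurrence on $\cG$ would give a point of $C_z'$ within $17t$ of $\lambda$, which is impossible. So (a) holds.

\vspace{1mm}
\noindent(III) Suppose that each of $C_x',C_y'$ lies within $20t$ of the other. If $m_x\ne m_y$, put $e=0$. Otherwise let $e$ be the least element of the symmetric difference of $C_x'$ and $C_y'$, which is nonempty by (F1). In both cases $0\le e\le d_x+3t$.

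Let $\ell=\lceil(102t)^{1/(1/2+\eta)}\rceil$. Then $\ell\ge\sqrt D\ge L$. Since $1/(1+2\eta)\le1-4\eta/3$, we also have $\ell=O(\Lambda D^{1-4\eta/3})$. As $D^{\eta/3}\ge\Lambda^{4/3}$, it follows that
\[
8\ell+1\le D^{1-\eta}.
\]

Consider the $4\ell$ positions of $x$ ending at $m_x+e$, and the $4\ell$ positions that follow. Each of these intervals contains $\ell$ consecutive positions lying inside the original word or inside one block of padding zeros. Each therefore contains at least $102t$ consecutive equal symbols. Let $m_x+\kappa_-$ and $m_x+\kappa_+$ be the midpoints of these two constant stretches, and set
\[
\lambda_-=\max(\kappa_-,-50t),\qquad\lambda_+=\min(\kappa_+,d_x+50t).
\]
Then $\lambda_-<e<\lambda_+$ and $\lambda_+-\lambda_-\le D^{1-\eta}$. Both $\lambda_-$ and $\lambda_+$ are at distance at least $50t$ from $C_x'$, and hence at least $30t$ from $C_y'$.

The new frame has the event $\cA'$, the probes at $\lambda_-$ and $\lambda_+$ as cuts, and the cores
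\[
C_z\cap(m_z+\lambda_-,\,m_z+\lambda_+).
\]
The point $e$ belongs to one of $C_x',C_y'$, and the other set has a point within $20t$ of $e$. So both new cores are nonempty.

We check (F1). If $m_x\ne m_y$, the new cores still begin at $m_x$ and $m_y$. If $m_x=m_y$, the boundaries dropped on the left are common to both words, and the new cores differ at $m_x+e$.

We check (F2). By \eqref{eq:probe}, the new cuts are at distance at least $24t$ from every point of $C_z$. They are also within $59t$ of the interval spanned by $C_z$, so they do not reach any boundary outside $C_z$. Finally $24t\ge200\,t(D^{1-\eta})$, and $D^{1-\eta}\ge\Lambda^{12}$. Thus (b) holds.
\end{proof}

\subsection{Comparing the Cores}

The cuts isolate the cores, but they do not reveal their positions. These positions are uncertain by about $\sqrt n$, which may be much more than $D$. We therefore use statistics that are invariant under translation, together with one statistic that estimates the translation.

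\begin{lemma}[Local Step]\label{lem:local}
Suppose there is a frame of scale $D$ and depth $j=O(\log\log n)$. Then, for a suitable constant $C$,
\[
H\ge n^{-1/2}\exp(-C\,B(D)).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=\exp(-C\,B(D))$, and suppose that $H<\varepsilon/\sqrt n$. No implied constant below depends on $C$. We fix $C$ at the end of the proof. Since $B(D)\le B(2n)=o(\Lambda)$, we have $n^2e^{-\Lambda}\le\varepsilon$ for large $n$.

By (F3), $\PP_z(\cA)\ge\rho\triangleq p^{4j}/2$, and $\rho\ge D^{-O(1)}$. Put $\delta=\varepsilon/\rho$.

By (F1), both words have the same symbol $\alpha$ just to the left of their cores. They also have the same symbol just to the right. Otherwise, the event that $\cA$ occurs and the right cut is a zero would contradict \eqref{eq:hell}. Complementing both padded words if necessary, we assume that this right-hand symbol is $0$.

\vspace{1mm}
\noindent\emph{Step 1: local variables.}
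Let $m_z=\min C_z$. Let $z^\circ$ be the word that agrees with $z$ up to position $\max C_z$ and continues with zeros forever. Extend the layers independently beyond the end of $z$.

Call test layer $k$ \emph{active} if it contains a position after $m_z$ at which $z^\circ$ differs from $\alpha$. In that case let $u_k$ be the first such position, and define the following.
\begin{itemize}
\item $f_k$ is the number of symbols $\alpha$ in $z^\circ$ before $u_k$.
\item $R_k$ is the number of those symbols that lie in the ruler layer.
\item $s_k$ is the word read in layer $k$ from $u_k$ onward, with trailing zeros removed.
\end{itemize}
The probability $a_z$ of being active is at least $p$. If $F_z$ is the number of symbols $\alpha$ in $z_1\cdots z_{m_z}$, then
\[
F_z\le f_k\le F_z+D .
\]

These variables are independent of the anchor layer. On $\cA\cap\cG$, property (F2) and Lemma~\ref{lem:reg}(i) allow the receiver to read off which layers are active, the values $R_k$ and $s_k$, and the order of the $u_k$. It cannot read $f_k$.

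Let $S$ be a function of the readable variables. Let $\widetilde S$ be $\one_{\cA}$ times the value that the receiver computes for $S$. Then
\begin{equation}\label{eq:transfer}
\E_z\widetilde S=\PP_z(\cA)\,\E_zS+O(\|S\|_\infty e^{-\Lambda}).
\end{equation}
Apply \eqref{eq:hell} to $\widetilde S$ and to $\one_\cA$. This gives
\begin{equation}\label{eq:close}
|\E_xS-\E_yS|=O(\delta)\quad\text{whenever }\|S\|_\infty=O(1).
\end{equation}
In particular, $|a_x-a_y|=O(\delta)$.

\vspace{1mm}
\noindent\emph{Step 2: the cores agree up to translation.}
Let $\mu_z$ be the mean of $f_1$ given that layer $1$ is active. For complex $\theta$, define
\begin{align*}
G_{z,s}(\theta)&=\E_z\bigl[\one\{s_1=s\}\,e^{\theta(f_1-\mu_z)}\mid\text{layer 1 active}\bigr],\\
\pi_z(\theta)&=\textstyle\sum_sG_{z,s}(\theta).
\end{align*}
Put $\theta_0=1/(10D)$. We have $|f_1-\mu_z|\le D$, and $f_1-\mu_z$ has mean zero. So for $|\theta|\le2\theta_0$,
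\begin{equation}\label{eq:pi}
|\pi_z(\theta)-1|\le D^2|\theta|^2,\qquad\textstyle\sum_s|G_{z,s}(\theta)|\le2 .
\end{equation}

Let $(c_1,c_2,c_3)$ be $(1,-1,0)$ or $(1,1,-2)$, and let $|\theta|\le\theta_0$. Suppose all three test layers are active. List them as $(1),(2),(3)$ in order of $u_k$, breaking ties by index. Since $\sum c_k=0$,
\[
\textstyle\sum_kc_kf_k=-c_{(1)}(f_{(2)}-f_{(1)})+c_{(3)}(f_{(3)}-f_{(2)}).
\]
Put $w(\theta)=1+(e^\theta-1)/p$. A binomial variable $R$ with parameters $N$ and $p$ satisfies $\E\,w(\theta)^R=e^{\theta N}$.

Given the test layers, $R_{(2)}-R_{(1)}$ and $R_{(3)}-R_{(2)}$ are independent binomial variables. Hence
\[
w(-c_{(1)}\theta)^{R_{(2)}-R_{(1)}}\;w(c_{(3)}\theta)^{R_{(3)}-R_{(2)}}
\]
has conditional mean $e^{\theta\sum c_kf_k}$. Its exponents are at most $D$, so it is $O(1)$.

Let $S$ be this expression multiplied by $\sigma(s_1)$, where $\sigma$ is any function with $|\sigma|\le1$. Set $S=0$ if some test layer is inactive, or if an exponent is read as larger than $D$. By independence of the test layers,
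\[
\E_zS=a_z^3\sum_s\sigma(s)\,G_{z,s}(c_1\theta)\,\pi_z(c_2\theta)\,\pi_z(c_3\theta).
\]
We apply \eqref{eq:close}, choosing $\sigma$ to align the phases in the first case and $\sigma=1$ in the second. For $|\theta|\le\theta_0$ this gives
\begin{align}
\textstyle\sum_s|G_{x,s}(\theta)\pi_x(-\theta)-G_{y,s}(\theta)\pi_y(-\theta)|&=O(\delta),\label{eq:two}\\
|\pi_x(\theta)^2\pi_x(-2\theta)-\pi_y(\theta)^2\pi_y(-2\theta)|&=O(\delta).\label{eq:three}
\end{align}

Let $h=\log\pi_y-\log\pi_x$, with principal logarithms. By \eqref{eq:pi}, $h(\theta)=O(D^2|\theta|^2)$. Equations \eqref{eq:two} and \eqref{eq:three} give
\[
h(\theta)+h(-\theta)=O(\delta),\qquad2h(\theta)+h(-2\theta)=O(\delta).
\]
Therefore $h(\theta)=2h(\theta/2)+O(\delta)$ for $|\theta|\le\theta_0$. After $i$ iterations,
\[
h(\theta)=2^ih(\theta/2^i)+O(2^i\delta)=O(2^{-i}+2^i\delta).
\]
Choose $2^i$ of order $\delta^{-1/2}$. Then $h(\theta)=O(\sqrt\delta)$, and \eqref{eq:two} yields
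\begin{equation}\label{eq:G}
\textstyle\sum_s|G_{x,s}(\theta)-G_{y,s}(\theta)|=O(\sqrt\delta)\quad\text{for }|\theta|\le\theta_0 .
\end{equation}

\vspace{1mm}
\noindent\emph{Step 3: the translation is small.}
This is the only step that costs the factor $n$. Let $S=R_1/p-\mu_x$ if layer $1$ is active, and $S=0$ otherwise. Put $\tau=\mu_y-\mu_x$. Then $\E_xS=0$ and $\E_yS=a_y\tau$.

We have $\|S\|_\infty=O(n)$. Under both words, $\E\widetilde S^2=O(n+D^2+\tau^2)$. By \eqref{eq:hell} and \eqref{eq:transfer},
\[
\rho\,p\,|\tau|=O\Bigl(\frac{\varepsilon}{\sqrt n}\bigl(\sqrt n+D+|\tau|\bigr)+\varepsilon\Bigr).
\]
For large $C$ the number $\delta$ is small, and so
\begin{equation}\label{eq:tau}
|\tau|=O(\delta D)\quad\text{and}\quad|\tau|\le1 .
\end{equation}

\vspace{1mm}
\noindent\emph{Step 4: reduction to short words.}
Let $m=\min(m_x,m_y)$. By (F1), the two words agree up to position $m$. If one core starts later, that word continues with $\alpha$ until its core. Hence $m_y-m_x=F_y-F_x$, which has absolute value at most $D+1$ by \eqref{eq:tau}.

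Put $M=\lceil D^3\rceil$ and $F=\min(F_x,F_y)$, and consider the words
\[
\hat z=\alpha^M\,z^\circ_{m+1}\cdots z^\circ_{m+\lfloor3D\rfloor}.
\]
The boundaries of $\hat z$ are those of $C_z$, translated by an amount that is the same for $x$ and $y$. So $\hat x\ne\hat y$.

Take a trace of $\hat z$ with retention probability $p$, coupled with test layer $1$, and remove its trailing zeros. If the layer is inactive, then $\alpha=0$ and the result is empty. Otherwise the result is $\alpha^Ks_1$. Given $f_1$ and $s_1$, the variable $K$ is binomial with parameters $M+f_1-F$ and $p$.

Let $Q_z$ be the law of $(K,s_1)$ given activity. For $\varphi\in[-\pi,\pi]$, put $\zeta=1-p+pe^{\ii\varphi}$ and
\begin{align*}
\widehat Q_{z,s}(\varphi)&\triangleq\textstyle\sum_kQ_z(k,s)e^{\ii k\varphi}\\
&=\E_z\bigl[\one\{s_1=s\}\,\zeta^{M+f_1-F}\mid\text{layer 1 active}\bigr].
\end{align*}

If $|\varphi|\le\theta_0/2$, then $\theta=\log\zeta$ satisfies $|\theta|\le\theta_0$ and $\operatorname{Re}\theta\le0$. Moreover,
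\[
\widehat Q_{z,s}(\varphi)=e^{\theta(M+\mu_z-F)}G_{z,s}(\theta).
\]
By \eqref{eq:G} and \eqref{eq:tau}, $\sum_s|\widehat Q_{x,s}-\widehat Q_{y,s}|=O(\sqrt\delta)$.

If $|\varphi|>\theta_0/2$, then $|\zeta|\le\exp(-\Omega(D^{-2}))$. The same sum is then at most $2|\zeta|^M=e^{-\Omega(D)}$.

The variable $K$ takes $O(D^3)$ values. By Fourier inversion and the bound $|a_x-a_y|=O(\delta)$, the traces of $\hat x$ and $\hat y$, with trailing zeros removed, are within total variation distance
\[
O(D^3)\bigl(\sqrt\delta+e^{-\Omega(D)}\bigr).
\]
These words are distinct and have length $O(D^3)$. By Theorem~\ref{thm:known}, the distance is at least $\exp(-C_1B(D))$ for a constant $C_1$. Since $\delta\le D^{O(1)}\exp(-C\,B(D))$, this is a contradiction once $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Start with the frame of scale $2n$, and apply Lemma~\ref{lem:descent} while the scale exceeds $D_*$. Each application multiplies the logarithm of the scale by $1-\eta$. So there are $O(\log\log n)$ applications.

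If alternative (a) ever occurs, then \eqref{eq:hell} gives $H\ge(\log n)^{-O(1)}$, which is more than we need. Otherwise we reach a frame of scale $D\le D_*$ and depth $O(\log\log n)$. Lemma~\ref{lem:local} applies, and $B(D)\le B(D_*)=O(B(L\log n))$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Both parts of Proposition~\ref{prop:lower} are short. The first is the standard example of a displaced boundary (compare \cite{BKKM}).

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $a=\lfloor n/2\rfloor$, and consider $0^a1^{n-a}$ and $0^{a+1}1^{n-a-1}$. A trace of either word is determined by two independent binomial counts.

The ratio of the probabilities of $k$ under $\mathrm{Bin}(a,1-q)$ and $\mathrm{Bin}(a+1,1-q)$ is $(a+1-k)/((a+1)q)$. Under the second law this ratio has variance $O(1/a)$. The same calculation applies to the count of ones. Hence the squared Hellinger distance between the two trace laws is $O(1/n)$, and $\Omega(n)$ traces are needed.

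For the second part, let $u$ be any word of length $r-1$. The word $u0^{n-r+1}$ has at most $r$ runs, and its traces can be generated from traces of $u$. Now apply Theorem~\ref{thm:knownlow}.
\end{proof}

In particular, there is no bound that is polynomial in both $n$ and $r$.

\section{Reconstruction from Channel Outputs}\label{sec:recon}

\begin{corollary}\label{cor:ml}
Let $\cX\subseteq\{0,1\}^n$, and let $x\in\cX$ be $(L,\eta)$-gapped. Maximum-likelihood decoding over $\cX$ recovers $x$ with probability at least $1-\gamma$ from
\[
\bigl\lceil2n\log(|\cX|/\gamma)\exp(C\,B(L\log n))\bigr\rceil
\]
traces.
\end{corollary}

\begin{proof}
Given $N$ traces of $x$, the probability that a fixed $y\ne x$ has likelihood at least that of $x$ is at most $(1-H(x,y)^2/2)^N$. Apply Theorem~\ref{thm:upper} and sum over $y\in\cX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cX$ be the set of words with at most $r$ runs. Its members are $(r^4,1/4)$-gapped, and $\log|\cX|=O(r\log n)$. This factor is absorbed into $\exp(O(B(r\log n)))$, so Corollary~\ref{cor:ml} gives the first claim.

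If $\log r\le(\log n)^{1/3-\epsilon}$, then $B(r\log n)=o(\log n)$. The second claim now follows from the first together with Proposition~\ref{prop:lower}.
\end{proof}

The decoder need not know that the word has few runs. Taking $\cX=\{0,1\}^n$ in Corollary~\ref{cor:ml}, a single decoder recovers every $(L,\eta)$-gapped word from $n^{2+o(1)}$ traces, provided that $\log L\le(\log n)^{1/3-\epsilon}$.

Finally, we return to the $t$-deletion channel of \cite{Lev,GY,PGK}.

\begin{corollary}
Fix $\beta<1$ and $\epsilon>0$, and let $t\le\beta n$. Suppose that each output is obtained by deleting an independent, uniformly random set of exactly $t$ positions. Then $n^{1+o(1)}$ outputs suffice to reconstruct, with probability at least $2/3$, any word with at most $\exp((\log n)^{1/3-\epsilon})$ runs.
\end{corollary}

\begin{proof}
Put $q=(1+\beta)/2$. For each output, draw $K$ from $\mathrm{Bin}(n,1-q)$. Except with probability $e^{-\Omega(n)}$, we have $K\le n-t$. In that case keep a uniformly random set of $K$ of the received symbols.

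This produces a trace with deletion probability $q$, up to total variation distance $e^{-\Omega(n)}$. The claim follows from Corollary~\ref{cor:ml} with $\gamma=1/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Lev} V.~I. Levenshtein, ``Efficient reconstruction of sequences,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~1, pp.~2--22, 2001.

\bibitem{GY} R.~Gabrys and E.~Yaakobi, ``Sequence reconstruction over the deletion channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, pp.~2924--2931, 2018.

\bibitem{PGK} V.~L.~P. Pham, K.~Goyal, and H.~M. Kiah, ``Sequence reconstruction problem for deletion channels: A complete asymptotic solution,'' arXiv:2111.04255, 2021.

\bibitem{BKKM} T.~Batu, S.~Kannan, S.~Khanna, and A.~McGregor, ``Reconstructing strings from random traces,'' in \emph{Proc. SODA}, 2004, pp.~910--918.

\bibitem{BVW} A.~Burudgunte, P.~Valiant, and H.~Wang, ``Quasipolynomial trace reconstruction,'' arXiv:2607.04073, 2026.

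\bibitem{OAIup} OpenAI, ``Uniform quasipolynomial-time trace reconstruction,'' preprint, github.com/openai/math, October 2026.

\bibitem{OAIlow} OpenAI, ``Quantitative lower bounds for trace reconstruction,'' preprint, github.com/openai/math, September 2026.

\bibitem{KMMP} A.~Krishnamurthy, A.~Mazumdar, A.~McGregor, and S.~Pal, ``Trace reconstruction: Generalized and parameterized,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~6, 2021.

\bibitem{ALN} A.~Aamand, A.~Liu, and S.~Narayanan, ``Near-optimal trace reconstruction for mildly separated strings,'' in \emph{Proc. ICALP}, 2025.

\bibitem{PZ} Y.~Peres and A.~Zhai, ``Average-case reconstruction for the deletion channel: Subpolynomially many traces suffice,'' arXiv:1708.00854, 2017.

\bibitem{HPPZ} N.~Holden, R.~Pemantle, Y.~Peres, and A.~Zhai, ``Subpolynomial trace reconstruction for random strings and arbitrary deletion probability,'' \emph{Math. Stat. Learn.}, vol.~2, 2019.

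\bibitem{DOS} A.~De, R.~O'Donnell, and R.~A. Servedio, ``Optimal mean-based algorithms for trace reconstruction,'' in \emph{Proc. STOC}, 2017.

\bibitem{NP} F.~Nazarov and Y.~Peres, ``Trace reconstruction with $\exp(O(n^{1/3}))$ samples,'' in \emph{Proc. STOC}, 2017.

\end{thebibliography}

\end{document}
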